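\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\begin{center}
\large
{\bf Loss of Area, Index and Stability:\\
from the Hydrocyclone Map to Analytic Maps of the Plane}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{The polypous map}

A hydrocyclone separates particles by making them spiral around an axis.
Morandi Cecchi and Salasnich [1] model these spirals with the {\it polypous},
which combines a uniform drift along the $z$ axis with a planar map. In the
variable $w=x+iy$ the planar map is
\beq\label{poly}
f(w)=\rho e^{-i\theta}w-\frac{1-i}{3}\,(x^3+iy^3)\;.
\eeq
For $\rho=1$ the origin is non--hyperbolic. The stability result of [1] is
that it is asymptotically stable when $-\pi/4<\theta<3\pi/4$ and
$\theta\neq0$. The argument rests on Theorem 3.6 of [2], according to which
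a fixed point with non--real eigenvalues of modulus one is an attractor if
$\det Df$ has a local maximum there.

This criterion is false in general (Section 8). We show that exactly one
condition is missing, namely that a fixed point index be equal to one. With
it the criterion becomes necessary and sufficient for every analytic map
that loses area, whatever the resonance and the degeneracy.

The closest earlier results are of four kinds.\\
i) Away from resonance, stability is read from the first non--zero Birkhoff
stability constant; see [3].\\
ii) Ortega [4,5] characterized asymptotic stability by the index for
dissipative planar systems. There the determinant at the fixed point is less
than one in modulus, so that at most one direction is neutral.\\
iii) Dumortier, Rodrigues and Roussarie [6] describe very degenerate planar
germs when the associated vector field has a characteristic orbit. This
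leaves out the spiralling case, which is still under study even for vector
fields [7].\\
iv) Sim\'o [8] and Aharonov and Elias [9] treat parabolic points of
area--preserving maps, where asymptotic stability is impossible.

We extend the criterion ii) to the case where both directions are neutral.
To our knowledge this case was not known. For a vector field it would follow
from Bendixson's divergence test and index formula. A map, however, agrees
with a flow only up to an error, and even a flat error can create periodic
orbits. The main step of this paper is an inequality that excludes this.

\section{The stability criterion}

If $0$ is an isolated fixed point of a planar map $g$, its {\it index} $i(g)$
is the winding number of $g(w)-w$ along a small circle around $0$. The fixed
point is a {\it sink} if it is asymptotically stable, and a {\it source} if
it is a sink of the inverse map. It is {\it locally maximal} if some
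neighbourhood contains no other complete orbit. We write $B_r$ for the disc
$|w|\le r$, and $c$, $C$ for positive constants that depend only on the map.

\medskip\noindent
{\bf Theorem.} {\it Let $f$ be real analytic near $0\in{\bf R}^2$, with
$f(0)=0$ and with eigenvalues $\lambda_1,\lambda_2$ of $Df(0)$ of modulus one.
Assume that near the origin
\beq\label{hyp}
|\det Df|\le1\;,\qquad |\det Df|\not\equiv1\;.
\eeq
a) If $\lambda_1,\lambda_2$ are not roots of unity, the origin is a sink.\\
b) If $\lambda_1^q=\lambda_2^q=1$, $q\ge1$, the origin is a sink if and only if
it is an isolated fixed point of $f^q$ and $i(f^q)=1$. If it is isolated and
$i(f^q)\neq1$, then $i(f^q)\le0$ and the origin is unstable.\\
c) If the origin is a sink, there are $\beta,r_0>0$ such that every sequence
$w_{n+1}=f(w_n)+e_n$ with $|w_0|\le r_0$ and $|e_n|\le\delta\le r_0$ satisfies}
\beq\label{rate}
|w_n|\le C\big(\min\{|w_0|,1/n\}+\delta\big)^{\beta}\;,\qquad n\ge1\;.
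\eeq

It follows that, {\it with no assumption on the eigenvalues, a fixed point of
an analytic planar map satisfying (\ref{hyp}) is a sink if and only if it is
an isolated fixed point of index one for every iterate.} Indeed, necessity is
classical [10], and the cases not covered by the Theorem are the known ones
(compare [4,5]). The origin is then a hyperbolic sink, or a hyperbolic saddle
with $i(f^2)=-1$, or it has a one--dimensional attracting centre manifold. In
the last case $f^2$ reduces to an increasing map of the line with the same
index and stability. An isolated fixed point of such a map attracts exactly
when its index is one.

Analyticity enters the proof only twice. First, $1-|\det Df|$ vanishes to
finite order at $0$. Second, if $0$ is an isolated fixed point of $f^q$,
the \L ojasiewicz inequality [11] gives an integer $L\ge1$ with
\beq\label{loj}
|f^q(w)-w|\ge c|w|^L
\eeq
near $0$. So the Theorem also holds for $C^\infty$ maps with these two
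properties.

\section{Loss of area}

{\bf Lemma 1.} {\it Let $d\ge0$ be smooth and vanish at $0$ to finite order
$D\ge1$. Every disc $\Delta$ of radius $s$ in a small neighbourhood of $0$
satisfies $\int_\Delta d\ge cs^{D+2}$.}

\medskip\noindent
{\it Proof.} There is a unit vector $e$ with $|\partial_e^Dd|\ge c$ near $0$.
Put $h=s/(2D)$. For $w$ in the concentric disc of radius $s/2$, the mean value
theorem for finite differences gives
$$
\sum_{j=0}^D\binom{D}{j}d(w+jhe)\ge
\Big|\sum_{j=0}^D(-1)^j\binom{D}{j}d(w+jhe)\Big|\ge ch^D\;.
$$
Integration in $w$ gives $2^D\int_\Delta d\ge ch^D\pi s^2/4$. $\Box$

\medskip
The non--resonant case now follows from the classical normal form. Let $D$ be
the order of $d=1-|\det Df|$. In a suitable polynomial coordinate $\zeta$ we
have $f(\zeta)=\lambda_1\zeta(1+\sum_{j\ge1} a_j|\zeta|^{2j})+O(|\zeta|^{D+2})$,
with a finite sum. Hence
$$
|f(\zeta)|=|\zeta|\big(1+P(|\zeta|)\big)+O(|\zeta|^{D+2})\;,
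$$
where $P$ is a real polynomial of degree at most $D$ and $P(0)=0$.

Suppose that $P\ge0$ for small positive arguments. Then the image of
$\{|\zeta|\le\ell\}$ contains $\{|\zeta|\le\ell-C\ell^{D+2}\}$, and the area
lost is at most $C\ell^{D+3}$. By Lemma 1 it is at least $c\ell^{D+2}$, a
contradiction. So the lowest coefficient of $P$ is negative, and
$|f(\zeta)|\le|\zeta|-c|\zeta|^{D+1}$. This proves a).

With forcing, $u_n=|\zeta_n|$ obeys $u_{n+1}\le u_n-cu_n^{D+1}+C\delta$. Put
$u_*=(2C\delta/c)^{1/(D+1)}$. If $u_n\le u_*$ then $u_{n+1}\le u_*$, and
otherwise $u_{n+1}\le u_n-\frac c2u_n^{D+1}$. Therefore
$u_n\le\max\{u_*,\min\{u_0,Cn^{-1/D}\}\}$, which proves c) in this case.

\section{The interpolating flow}

In Sections 4--7 we put $g=f^q$ and assume that $0$ is an isolated fixed point
of $g$, so that (\ref{loj}) holds. The matrix $Dg(0)$ is unipotent. From now
on $d=1-\det Dg$. By the chain rule $d\ge1-|\det Df|\ge0$, so $d$ has a finite
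order, which we call $D$. We fix the exponents
$$
K=L(D+2)\;,\qquad M=K+L\;.
$$

{\bf Lemma 2.} {\it There are a polynomial vector field $X$, with flow
$\phi_t$, and a smooth function $m>0$ such that near $0$}
\beq\label{flow}
\begin{gathered}
\phi_1=g+O(|w|^{M+1})\;,\qquad |X(w)|\ge c_0|w|^L\;,\\
\dv(mX)=-d+O(|w|^M)\;.
\end{gathered}
\eeq

\noindent
{\it Proof.} The first relation is Takens' interpolation [12]. Composition
with $g$ is a unipotent automorphism of the algebra of $M$--jets, and its
logarithm is a derivation, that is, the jet of a vector field $X$ with
$X(0)=0$. Since $X(\phi_t(w))=D\phi_t(w)X(w)$, we have
$|\phi_1(w)-w|\le C|X(w)|$. Together with (\ref{loj}) this gives the second
relation.

Let $J_t=\det D\phi_t$ and $m=\int_0^1J_t\,dt$. The form $J_t\,dx\wedge dy$ is
the pull--back of the area by $\phi_t$, so $\partial_tJ_t=\dv(J_tX)$. Thus
$\dv(mX)=J_1-1=\det Dg-1+O(|w|^M)$. $\Box$

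\medskip
We call {\it chain} a sequence $w_0,\dots,w_n$ with
$$
|w_{j+1}-g(w_j)|\le|w_j|^M\;.
$$
Orbits are chains. In a small disc $B_r$, a chain is either identically zero
or never zero. In the second case we join its points by the curve
$$
\gamma(j+t)=\phi_t(w_j)+t\big(w_{j+1}-\phi_1(w_j)\big)\;,\qquad 0\le t\le1\;.
$$
The term in parentheses is $O(|w_j|^M)$, and $|\gamma(j+t)|$ is comparable to
$|w_j|$. So $\gamma:[0,n]\to B_{Cr}\setminus\{0\}$ is piecewise smooth and
\beq\label{almost}
|\gamma'-X(\gamma)|\le C|\gamma|^M\;.
\eeq

For $p\neq0$ put $s(p)=a|p|^L$. Take orthonormal coordinates $(\xi,\eta)$
centred at $p$, with the $\xi$ axis along $X(p)$, and let $Q(p)$ be the square
$|\xi|,|\eta|\le s(p)$. We choose first $a$ and then $r$ small. The points of
$Q(p)$ then have modulus between $|p|/2$ and $2|p|$. While $\gamma$ is in
$Q(p)$, (\ref{flow}) and (\ref{almost}) give
$$
|\gamma'-X(p)|\le Ca|p|^L+C|p|^M\le|X(p)|/10\;,
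$$
and consequently
\beq\label{box}
\xi'\ge\tfrac9{10}\,c_0|p|^L\;,\qquad|\eta'|\le\xi'/9\;.
\eeq
We also take $a\le c_0/4$. Then $\gamma$ needs less than time $1/2$ to go,
forwards or backwards, from the centre of a square to its boundary.

\section{Separation of the orbits}

The next lemma is a quantitative form of the Bendixson--Dulac test. Its
constant does not depend on the number of steps of the chain.

\medskip\noindent
{\bf Lemma 3.} {\it Let $\Gamma\subset B_R$, with $R$ small, be a Jordan curve
made of an arc $\alpha$ of $\gamma$ and of a straight segment $\sigma$ of
length $|\sigma|$. We allow $\sigma$ to be empty if $\alpha$ is closed. If
$p\in\alpha$ has distance at least $s(p)/3$ from $\sigma$, then}
\beq\label{loop}
|p|^K\le C\big(|\sigma|+R^{K+2}\big)\;.
\eeq

\noindent
{\it Proof.} Let $\Omega$ be the interior of $\Gamma$. We count crossings,
and use the count to bound $\int_\Omega d$ from above and from below.

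{\it Crossings.} Consider any square $Q(p')$ and its vertical segments
$\xi=\mathrm{const}$. By (\ref{box}), all but finitely many of them avoid the
corners of $\Gamma$ and meet $\Gamma$ transversally in finitely many points.
Along such a segment one alternately enters and leaves $\Omega$, so consecutive
crossings of $\Gamma$ have opposite directions. But $\alpha$ always crosses
towards increasing $\xi$. Hence between two crossings by $\alpha$ there is a
crossing by $\sigma$. It follows that $\alpha$ crosses the segment at most
twice, and at most once on any subinterval that misses $\sigma$.

{\it Upper bound.} By this count and (\ref{box}), the length of
$\alpha\cap Q(p')$ is at most $5s(p')$. The annulus $\ell/2<|w|\le\ell$ is
covered by at most $C\ell^{2-2L}$ squares centred in it, so the length of
$\alpha$ in the annulus is at most $C\ell^{2-L}$. Since
$X\wedge\gamma'=(X-\gamma')\wedge\gamma'$, (\ref{almost}) bounds the modulus
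of the flux of $mX$ across $\alpha$ by
$$
C\int_\alpha|w|^M\,|dw|\le C\sum_{j\ge0}(2^{-j}R)^{M+2-L}\le CR^{K+2}\;.
$$
The flux across $\sigma$ is at most $C|\sigma|$ in modulus. Green's theorem
and (\ref{flow}) give
\beq\label{upper}
\int_\Omega d\le C\big(|\sigma|+R^{K+2}\big)\;.
\eeq

{\it Lower bound.} Let $Q'\subset Q(p)$ be the concentric square of half--side
$s'=s(p)/6$. It misses $\sigma$. By (\ref{box}), the piece of $\alpha$ through
$p$ crosses $Q'$ from side to side as a graph with $|\eta|\le|\xi|/9$. The
interior of $Q'$ contains no other point of $\Gamma$, since such a point would
produce two crossings for a whole interval of values of $\xi$. So one of the
two parts into which the graph divides the interior of $Q'$ lies in $\Omega$.
Each part contains a disc of radius $s'/4$, centred at $(0,\pm s'/2)$. Because
$d\ge0$, Lemma 1 gives $\int_\Omega d\ge c\,s(p)^{D+2}\ge c|p|^K$. With
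(\ref{upper}) this proves (\ref{loop}). $\Box$

\medskip\noindent
{\bf Proposition.} {\it There are $r,c>0$ such that every chain
$w_0,\dots,w_n$ in $B_r$, with $n\ge1$, satisfies}
\beq\label{sep}
|w_n-w_0|\ge c\max_{0\le j\le n}|w_j|^K\;.
\eeq

\noindent
{\it Proof.} We may assume that the chain is not zero. We first show that
$\gamma$ is injective. It is locally injective by (\ref{box}). If it were not
injective, compactness would give times $t_1<t_2$ with
$\gamma(t_1)=\gamma(t_2)$ and $t_2-t_1$ minimal. The corresponding arc is a
Jordan curve. Lemma 3, with $\sigma$ empty and $p$ a point of this curve of
largest modulus, gives $|p|^K\le C|p|^{K+2}$. This is false for $r$ small.

Now let $R=\max|\gamma|$, attained at $p_0$, and let $\sigma_0$ be the segment
from $w_n$ to $w_0$. If $|\sigma_0|\ge s(p_0)/3$, then (\ref{sep}) holds because
$K\ge L$. Suppose that $|\sigma_0|<s(p_0)/3$. Since $n\ge1$, we can follow
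$\gamma$ from $p_0$, in at least one direction, up to a point
$p_1\in\partial Q(p_0)$. As $|p_1-p_0|\ge s(p_0)$, one of $p_0$, $p_1$ has
distance at least $s(p_0)/3$ from $\sigma_0$. Call it $p$. Then
$R/2\le|p|\le R$ and $s(p)\le s(p_0)$.

Let $\alpha$ be the arc of $\gamma$ that runs from the last visit to $\sigma_0$
before $p$ to the first visit after $p$. Let $\sigma\subset\sigma_0$ join its
end points. Since $\gamma$ is injective, $\alpha\cup\sigma$ is a Jordan curve,
and Lemma 3 gives
$$
(R/2)^K\le C\big(|\sigma_0|+R^{K+2}\big)\;.
$$
For $r$ small the last term is absorbed by the left side. Hence
$|\sigma_0|\ge cR^K$, and $R\ge\max|w_j|$. $\Box$

\section{The index}

The Proposition implies that {\it the origin is locally maximal for $g$}.
Indeed, let $(w_j)_{j\in{\bf Z}}$ be an orbit in $B_r$. For each $\ell>0$, the
terms with $|w_j|\ge\ell$ have mutual distances at least $c\ell^K$, so there
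are finitely many of them. Thus $w_j\to0$ as $j\to\pm\infty$. Applying
(\ref{sep}) to $w_{-n},\dots,w_n$ and letting $n\to\infty$, we get $w_0=0$.

We can therefore use the following theorem of Le Calvez and Yoccoz [13].
{\it If a fixed point of an orientation preserving local homeomorphism $g$ of
the plane is locally maximal and is neither a sink nor a source, there are
integers $k,l\ge1$ such that $i(g^n)=1-kl$ when $k$ divides $n$, and $i(g^n)=1$
otherwise.}

In our case the origin is not a source. Otherwise the backward images of a
small disc would shrink uniformly to $0$, while their areas cannot decrease
because $\det Dg\le1$.

Moreover all the iterates have the same index, by the argument of Shub and
Sullivan [14]. Put $v(w)=g(w)-w$ and $A=Dg(0)$. The mean value formula gives
$v(g(w))=(A+o(1))v(w)$ as $w\to0$. Hence
$$
g^n(w)-w=\big(I+A+\dots+A^{n-1}+o(1)\big)v(w)\;.
$$
The matrix $I+\dots+A^{n-1}$ has determinant $n^2>0$, so $i(g^n)=i(g)$.

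Thus either the origin is a sink, or $i(g)=i(g^k)=1-kl\le0$. In the second
case it is unstable. For if it were stable, the limit set of each nearby orbit
would be an invariant subset of $B_r$, hence $\{0\}$, and the origin would be
a sink. Conversely a sink is an isolated fixed point of $g$ and has index one
[10]. Since $f$ and $g$ have the same stability, b) is proved.

\section{Rate of convergence and forcing}

It remains to prove c) in the resonant case. It is enough to do so for $g$.
Indeed, near $0$ the points $w_{qn}$ form a forced orbit of $g$ with errors at
most $C\delta$, and $|w_{qn+j}|\le C(|w_{qn}|+\delta)$ for $0\le j<q$.

Choose $r_1<r$ such that the orbits starting in $B_{r_1}$ stay in $B_r$ and
tend to $0$. A chain in $B_{r_1}$ can be prolonged by the orbit of its last
point. Letting the length tend to infinity in (\ref{sep}), we find that every
chain in $B_{r_1}$ satisfies
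\beq\label{holder}
\max_j|w_j|\le C|w_0|^{1/K}\;.
\eeq

Let now $w_{n+1}=g(w_n)+e_n$ with $|e_n|\le\delta$, and let
$\delta^{1/M}\le\ell\le\ell_0$, with $\ell_0$ small. We claim that
\beq\label{trap}
|w_i|\le\ell\quad\Longrightarrow\quad|w_j|\le C_1\ell^{1/K}
\ \mbox{ for all }j\ge i\;.
\eeq
Suppose that the bound holds up to $j$. If $\ell_0$ is small, then
$w_i,\dots,w_{j+1}\in B_{r_1}$. Let $k\le j$ be the last index with
$|w_k|\le\ell$. Then $|w_{k+1}|\le C\ell$. Also $w_{k+1},\dots,w_{j+1}$ is a
chain, because each of its steps starts at a point $w$ with $|w|^M>\delta$.
So (\ref{holder}) gives the bound for $j+1$, with a constant independent of
$j$. This proves the claim.

Taking $\ell=\max\{|w_0|,\delta^{1/M}\}$ in (\ref{trap}), we see that the
sequence stays in $B_{r_1}$ and that
$$
|w_n|\le C\big(|w_0|^{1/K}+\delta^{1/(MK)}\big)\;.
$$
Next, if $w_0,\dots,w_n$ all have modulus greater than $\ell\ge\delta^{1/M}$,
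they form a chain with mutual distances at least $c\ell^K$. Comparing areas
gives $n\le C_2\ell^{-2K}$. For large $n$ we may therefore apply (\ref{trap})
with $\ell=\max\{\delta^{1/M},(2C_2/n)^{1/(2K)}\}$ and some $i\le n$. The
result is
$$
|w_n|\le C\big(n^{-1/(2K^2)}+\delta^{1/(MK)}\big)\;,
$$
and a larger $C$ covers the remaining $n$. Since $M\le2K$, the two estimates
give (\ref{rate}) with $\beta=1/(2K^2)$. The proof of the Theorem is complete.

\medskip
As a consequence, these sinks are determined by a finite jet. Let
$\tilde f=f+O(|w|^N)$ with $N\beta>1$; we do not require $\tilde f$ to satisfy
(\ref{hyp}). While an orbit of $\tilde f$ stays in $B_R$, (\ref{rate}) applies
with $\delta=CR^N$, and $\delta^\beta=o(R)$. This gives stability. The same
estimate, applied to the tails of the orbit, shows that $\ell=\limsup|w_n|$
satisfies $\ell\le C\ell^{N\beta}$, so $\ell=0$.

\section{Limits of the criterion}

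Three examples show the role of the hypotheses.

\medskip\noindent
1) {\it The index cannot be omitted.} The map $f(w)=i(w-|w|^2w+3\bar w^3)$ has
eigenvalues $\pm i$ and $\det Df=1-4|w|^2+O(|w|^4)$, so the determinant has a
non--degenerate maximum at $0$. But $f$ exchanges the coordinate axes, and on
them $|f(w)|=|w|+2|w|^3$. The origin is unstable, and $i(f^4)=-3$. This
contradicts Theorem 3.6 of [2], whose proof treats the Jacobian as a symmetric
matrix.

\medskip\noindent
2) {\it The loss of area cannot be flat.} The map $T(w)=e^{i|w|^2}w$ preserves
area. For each $n$, the points $p_{n,j}=\sqrt{2\pi/n}\,e^{2\pi ij/n}$ form a
periodic orbit. For large $n$ the discs of radius $n^{-2}$ around all these
points are disjoint. The field $W_0=-e^{-1/|w|^2}w$ has negative divergence
off the origin. In each disc we add to it a compactly supported Hamiltonian
field that cancels it at the centre, using a linear Hamiltonian times a
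rescaled cut--off. As $|W_0(p_{n,j})|\le e^{-n/(2\pi)}$, the resulting field
$W$ is smooth and flat at $0$, and $\dv W=\dv W_0$.

Let $S$ be the time--one map of $W$ and $f=S\circ T$. Then $\det Df<1$ off the
origin and $f(w)-w=i|w|^2w+O(|w|^5)$. So (\ref{loj}) holds and $i(f)=1$. Yet
the periodic points $p_{n,j}$ accumulate at the origin, which is not a sink.

\medskip\noindent
3) {\it The criterion is planar.} The map
$(x+x^3,\;y+y^3,\;z-z(4x^2+4y^2+z^2))$ is tangent to the identity and has index
one. Its determinant is $1-x^2-y^2-3z^2$ up to terms of order four, but the
origin is unstable.

\section{Stability of the Hydrocyclone model}

We return to (\ref{poly}) with $\rho=1$. Put $\lambda=e^{-i\theta}$ and
$b=-(1-i)/(12\lambda)$. Since $x^3+iy^3=(3w^2\bar w+\bar w^3)/4$, we have
$f(w)=\lambda\big(w+b(3w^2\bar w+\bar w^3)\big)$. If $\lambda^q=1$, then
$$
f^{\pm q}(w)-w=\pm b\Big(3q\,w^2\bar w+\bar w^3\sum_{j=0}^{q-1}\lambda^{-4j}\Big)
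+O(|w|^5)\;.
$$
The sum has modulus at most $q$, so the first term dominates. The origin is
thus an isolated fixed point of $f^{\pm q}$, of index one. On the other hand
$$
\det Df=1-(\cos\theta+\sin\theta)(x^2+y^2)+2x^2y^2\;.
$$
If $\cos\theta+\sin\theta>0$, the Theorem applies to $f$. If
$\cos\theta+\sin\theta\le0$, then $\det Df\ge1$ and $\det Df\not\equiv1$, so it
applies to the local inverse of $f$. We obtain the complete classification:
{\it for $\rho=1$ the origin is a sink if $-\pi/4<\theta<3\pi/4$ modulo $2\pi$,
and a source for every other $\theta$.} This confirms the claim of [1], adds
the value $\theta=0$, and settles all the other angles. In particular it covers
the two end points, where the Hessian of the determinant vanishes.

In [1] a helical motion is produced by adding $\cos(\omega z)$ to both planar
components. Give this term a small amplitude $\delta$, and take $\theta$ in the
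stable interval. By (\ref{rate}), every trajectory that starts near the axis
eventually stays in a tube of radius $C\delta^\beta$ around it, uniformly in
$\omega$ and in the axial velocity.

The Theorem also decides spirals far more degenerate than those of the
polypous. Let $H$ be any analytic function with an isolated critical point and
zero Hessian at $0$. Let $\Phi$ be the time--one map of its Hamiltonian flow,
and $S(x,y)=(x,y-y^{2k+1})$. The map $S\circ\Phi$ satisfies (\ref{hyp}). For
large $k$, the \L ojasiewicz inequality for $\nabla H$ shows that its index is
that of $\nabla H$, which is one exactly at an extremum. So for all large $k$
{\it the origin is a sink of $S\circ\Phi$ if and only if $H$ has a local
extremum there}, although $H$ need not decrease along the orbits.

\section{Conclusions}

For analytic planar maps that never expand area and do not preserve it, the
asymptotic stability of a fixed point is decided by the index. When both
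eigenvalues have modulus one, at most one winding number is needed. The
convergence is then at least polynomial, and the response to a small forcing
obeys a H\"older bound. These facts follow from the separation inequality
(\ref{sep}) in the resonant case and from the normal form otherwise. For the
polypous they give the exact range of stability. We have not tried to optimize
the exponent $\beta$, and the finite element computations of [1] are outside
the scope of this paper.

\section*{References}

\begin{description}

\item{\ [1]} M. Morandi Cecchi and L. Salasnich, ``Turbulence and bifurcation
in the motion of an hydrocyclone'', arXiv preprint (March 1998).

\item{\ [2]} M. Morandi Cecchi and L. Salasnich, ``Non--hyperbolic dynamics:
a family of special functions'', arXiv:chao-dyn/9607002.

\item{\ [3]} A. Cima, A. Gasull and V. Ma\~nosa, ``Parrondo's dynamic paradox
for the stability of non--hyperbolic fixed points'', arXiv:1701.05816.

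\item{\ [4]} R. Ortega, ``Topological degree and stability of periodic
solutions for certain differential equations'', J. London Math. Soc.
{\bf 42}, 505 (1990).

\item{\ [5]} R. Ortega, ``A criterion for asymptotic stability based on
topological degree'', in {\it World Congress of Nonlinear Analysts '92}
(de Gruyter, Berlin, 1996).

\item{\ [6]} F. Dumortier, P.R. Rodrigues and R. Roussarie, {\it Germs of
Diffeomorphisms in the Plane}, Lecture Notes in Math. 902 (Springer, Berlin,
1981).

\item{\ [7]} I.A. Garc\'{\i}a and J. Gin\'e, ``Stability of analytic monodromic
singularities without curves of zero angular speed'', arXiv:2611.15233.

\item{\ [8]} C. Sim\'o, ``Stability of degenerate fixed points of analytic area
preserving mappings'', Ast\'erisque {\bf 98--99}, 184 (1982).

\item{\ [9]} D. Aharonov and U. Elias, ``Parabolic fixed points, invariant
curves and action--angle variables'', Ergodic Theory Dynam. Systems {\bf 10},
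231 (1990).

\item{[10]} M.A. Krasnosel'skii, {\it The Operator of Translation along the
Trajectories of Differential Equations} (Amer. Math. Soc., Providence, 1968).

\item{[11]} E. Bierstone and P.D. Milman, ``Semianalytic and subanalytic
sets'', Publ. Math. IH\'ES {\bf 67}, 5 (1988).

\item{[12]} F. Takens, ``Forced oscillations and bifurcations'', Comm. Math.
Inst. Rijksuniv. Utrecht {\bf 3}, 1 (1974).

\item{[13]} P. Le Calvez and J.--C. Yoccoz, ``Un th\'eor\`eme d'indice pour les
hom\'eomorphismes du plan au voisinage d'un point fixe'', Ann. of Math.
{\bf 146}, 241 (1997).

\item{[14]} M. Shub and D. Sullivan, ``A remark on the Lefschetz fixed point
formula for differentiable maps'', Topology {\bf 13}, 189 (1974).

\end{description}

\end{document}
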